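# Whether composite fermions can remove the propagator zeros of a lattice chiral theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue proposed that composite fermions of the "wrong" chirality pair with the doublers of a lattice chiral theory but dissolve at low momentum, so that the no-go theorem is evaded. Golterman and Shamir have argued that composite fields remove the zeros of the fermion propagator, so that the theorem applies. We determine what composite fields can do, at any coupling, for finite-range Euclidean actions and for finite-range Hamiltonians with a unique clustering vacuum. One local composite per given field always realizes the dissolving scenario. It has no massless pole, it removes every zero away from the massless momenta, and its own propagator vanishes at those momenta. In a gapped phase all zeros are thereby removed. In the presence of massless Weyl fermions, all zeros can be removed if and only if the net chirality vanishes. The completeness hypothesis of the generalized no-go theorem is therefore equivalent to its conclusion.

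## 1. The loophole in the no-go theorem

Multifermion couplings have long been considered as a way around the Nielsen–Ninomiya theorem [1]. The original proposal [2] was found to give a vector-like spectrum at strong coupling, because composite fermions supply the missing chiralities [3]. Shamir [4] then extended the no-go theorem to interacting theories by applying it to the inverse propagator. That argument fails if the propagator has zeros.

This loophole was examined by Xue [5,6] for an $SU_L(2)$ doublet $\psi_L^i$ and a singlet $\chi_R$, with the action (in lattice units)

$$
S=\sum_x\Big[\bar\psi_L^i D\psi_L^i+\bar\chi_R D\chi_R+g_1(\bar\psi^i_L\cdot\chi_R)(\bar\chi_R\cdot\psi_L^i)+g_2(\bar\psi^i_L\cdot\Delta\chi_R)(\Delta\bar\chi_R\cdot\psi_L^i)\Big]. \tag{1}
$$

Here $D$ is the naive kinetic operator and $\Delta$ is the lattice Laplacian. In the picture of ref. [6], three-fermion states of the wrong chirality form massive Dirac fermions with the doublers. As $p\to0$ their form factors vanish like $p^4$, their propagators lose the pole, and the states dissolve into cuts. The evidence is a strong-coupling expansion at the doubler momenta, matched to weak-coupling and large-$N_f$ expansions at $p\sim0$.

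The question has returned in the study of symmetric mass generation [7]. A zero that comes from a nonlocal action behaves as a ghost [8]. Golterman and Shamir [9] argue that in a local theory the zeros should instead be *kinematical*, that is, removable by adding composite interpolating fields. They call a set of fields *complete* if it sees all the massless fermions and its propagator has no zeros. Their no-go theorem says that a complete set forces a vector-like spectrum, and they leave open whether such a set exists [9,10].

Craig [11] has recently constructed a chiral $SU(5)$ Hamiltonian and shown that it has no complete set. In his model, adding the mirror field removes the zeros at the doubler momenta but leaves one at the Weyl point.

These results say when zeros must remain. We know of no general result that removes a zero in an interacting theory, or that says whether net chirality is the only obstruction. We prove both here.

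The main step is to show that the two-point functions of an added composite field can be chosen freely. We start from the equation of motion, as in refs. [9,12], and add products of widely separated operators. The remaining problem is topological. Its solution uses continued fractions of Lagrangian subspaces in the manner of Barge and Lannes [13], and parallels the theory of spectral sections [14]. The use of winding numbers to count poles and zeros is standard [15].

## 2. Poles, zeros and the dissolving of composite states

Let $G$ be a compact, on-site, unbroken symmetry, and fix an irreducible representation $\rho$ of dimension $d_\rho$. A *field* is a multiplet of fermionic operators in $\rho$. Two-point functions are proportional to the unit matrix in the multiplet index, which we suppress. Spinor and flavour indices label different fields. *Local* always means supported on finitely many sites.

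We consider the $n\times n$ propagator $P(p)$ of $n$ local fields in two settings.

- **(E)** $P$ is the Euclidean propagator, on the Brillouin zone $\mathcal B=T^4$.
- **(H)** $P$ is the retarded propagator of a Hamiltonian at zero frequency, on $\mathcal B=T^d$. It is Hermitian, and it is the matrix used in refs. [4,9].

The assumptions on the models are listed at the start of sections 3 and 4. There we also define *independent* sets of fields. The elementary fields are always independent. Any other set becomes independent after adding local terms that change $P$ by at most a trigonometric polynomial.

### Poles and zeros

We assume that $P$ is continuous outside a closed, nowhere dense set $\Sigma$. Poles and zeros may coincide, so we use the graph

$$
\Gamma(p)=\{(\xi,\eta):\ \eta=P(p)\xi\}\subset\mathbb C^n\oplus\mathbb C^n .
$$

The set of fields is *regular* if $\Gamma$ extends to a continuous family of $n$-dimensional subspaces over $\mathcal B$. A *pole* is a nonzero vector $(0,\eta)\in\Gamma(p)$, and a *zero* is a nonzero vector $(\xi,0)\in\Gamma(p)$. A regular set has no zeros exactly when $P^{-1}$ extends continuously to $\mathcal B$.

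The main example is a set with *Weyl poles*. This means that $\Sigma$ is finite and that near each $p_c\in\Sigma$, with $q=p-p_c$,

$$
P=Z\,h^{-1}\tilde Z+P_0,\qquad h=h_0(q)+o(|q|),\qquad h_0=\bigoplus_j\sigma\cdot(V_jq). \tag{2}
$$

The matrices $Z,\tilde Z,h,P_0$ are continuous, $Z(p_c)$ is injective and $\tilde Z(p_c)$ is surjective. Multiparticle cuts are allowed in all four. In (H), $\tilde Z=Z^\dagger$, and $h$ and $P_0$ are Hermitian.

The $V_j$ are real invertible matrices, and $\sigma$ stands for $1$ on $T^1$, $(\sigma_1,\sigma_2,\sigma_3)$ on $T^3$, and $(i\sigma_1,i\sigma_2,i\sigma_3,1)$ on $T^4$. The *net chirality* is

$$
\nu=\sum_{p_c}\sum_j\operatorname{sign}\det V_j .
$$

Such a set is regular, because near $p_c$

$$
\Gamma=\{(\xi,\,Z\zeta+P_0\xi):\ h\zeta=\tilde Z\xi\}. \tag{3}
$$

The constraint has full rank and the parametrization is injective, also at $p_c$.

### Adding composite fields

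After adding $m$ fields, the propagator becomes

$$
M=\begin{pmatrix}P&F\\ \tilde F&T\end{pmatrix}, \tag{4}
$$

with $\tilde F=F^\dagger$ and $T=T^\dagger$ in (H). We call the extension *pole-free* if $F,\tilde F,T$ are continuous on all of $\mathcal B$. It then has exactly the poles of $P$. Its zeros at $p$ are the nonzero solutions of

$$
(\xi,\eta)\in\Gamma(p),\qquad \eta+Fv=0,\qquad \tilde F\xi+Tv=0 . \tag{5}
$$

For a regular set, the absence of solutions on a compact part of $\mathcal B$ is stable under uniformly small changes of $F,\tilde F,T$.

**Theorem 1 (dissolving).** *In (E) or (H), take an independent set of $n$ fields. Suppose that $\Sigma$ is finite and $\|P(p)\|\le c/\mathrm{dist}(p,\Sigma)$, or that $\Sigma$ is empty. For every $k\ge1$ there is a pole-free extension by $n$ local composite fields such that:*

1. *the mixing matrices $F$ and $\tilde F$ are invertible everywhere;*
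2. *the composite propagator $T$ vanishes on $\Sigma$ to order at least $k$;*
3. *$M(p)$ is invertible for every $p\notin\Sigma$.*

*If the set is regular, the zeros of $M$ lie exactly at its poles and have the same multiplicity. If $\Sigma$ is empty, $M$ has no zeros. If $P$ vanishes at some momentum outside $\Sigma$, fewer than $n$ fields cannot achieve property 3.*

**Theorem 2 (removal of zeros).** *Take an independent set with Weyl poles, in (E), or in (H) with $d=1$ or $3$.*

1. *If $\nu=0$, there is a pole-free extension by local composite fields that has no zeros. In (E), $n$ fields suffice.*
2. *If $\nu\ne0$, every set with these Weyl poles has a zero. However, a pole-free extension by local composite fields can confine all zeros to any prescribed open ball in $\mathcal B$.*

*More generally, an independent regular set has a pole-free extension without zeros if and only if its K-theory class vanishes. This is the class of the bundle $\Gamma$ in $\tilde K^0(T^4)$ in (E), and the class of the Cayley transform of $P$ in $K^1(T^d)$ in (H), for any $d$.*

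The unavoidability of a zero for $\nu\neq0$ is the known direction [4,9,11]. The existence statements are new.

For Theorem 1 it is enough to find fields with $F,\tilde F$ invertible, with $T$ vanishing to order $k$ on $\Sigma$, and with

$$
\|\tilde F^{-1}TF^{-1}P\|<1\quad\text{outside }\Sigma. \tag{6}
$$

Indeed, (5) then gives $v=-F^{-1}\eta$ and $\xi=\tilde F^{-1}TF^{-1}\eta$. Outside $\Sigma$ we have $\eta=P\xi$, so (6) forces $\xi=0$. On $\Sigma$ we have $T=0$, so $\xi=0$ and the solutions are precisely the poles. Finally, if $P(p_0)=0$ then $M(p_0)$ has rank at most $2m$, and invertibility requires $m\ge n$.

## 3. The composite fields for a Euclidean action

Let $S$ be an even Grassmann action on $\mathbb Z^4$, of finite range $r$, invariant under translations and under $G$. Suppose that the sector $\rho$ contains an elementary field $\psi$, with conjugate $\bar\psi$. The action (1) is an example, for all $g_1$ and $g_2$. Using left derivatives, put

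$$
B(x)=\frac{\partial S}{\partial\bar\psi(x)},\qquad \bar B(x)=-\frac{\partial S}{\partial\psi(x)} .
$$

These transform like $\psi$ and $\bar\psi$, and they involve only sites within distance $r$ of $x$.

We assume only that $\langle\cdot\rangle$ is normalized, is invariant under translations and $G$, and obeys the Schwinger–Dyson equations

$$
\langle B(x)\,O\rangle=\Big\langle\frac{\partial O}{\partial\bar\psi(x)}\Big\rangle,\qquad
\langle \bar B(x)\,O\rangle=-\Big\langle\frac{\partial O}{\partial\psi(x)}\Big\rangle . \tag{7}
$$

Every invariant limit of finite-volume functional integrals does so. We write $\langle X\bar Y\rangle$ for a two-point function in momentum space. Multiplying a field by a trigonometric polynomial means taking the corresponding finite sum of its translates.

A set $A,\bar A$, with $P=\langle A\bar A\rangle$, is *independent* if there are local fields $B,\bar B$ such that

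$$
\langle B\bar A\rangle=\langle A\bar B\rangle=1,\qquad K_0:=\langle B\bar B\rangle\ \text{is a trigonometric polynomial}. \tag{8}
$$

For elementary fields this follows from (7).

**Lemma 1.** *For any finite family $\mathcal A$ of local operators, there are local fields $C,\bar C$ with $\langle C\bar C\rangle=1$ whose two-point functions with all members of $\mathcal A$ vanish.*

*Proof.* Call a factor $B(x)$ or $\bar B(x)$ in a product *isolated* if no other factor depends on the variables at $x$. By (7), a product with an isolated factor has zero expectation value.

Choose $\ell$ larger than $2r$ and than the diameters of the supports in $\mathcal A$. Let $e$ be a unit lattice vector and $x_j=(2^j-1)\ell e$ for $j=0,\dots,4$. The nonzero differences $x_i-x_j$ are all distinct. With a dot denoting contraction to a $G$-singlet, define

$$
\begin{aligned}
C&=d_\rho^{-1}\,B(x_0)\,[\bar B(x_1)\cdot\psi(x_2)]\,[\bar B(x_3)\cdot\psi(x_4)],\\
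\bar C&=d_\rho^{-1}\,\bar\psi(x_0)\,[\bar B(x_2)\cdot\psi(x_1)]\,[\bar B(x_4)\cdot\psi(x_3)].
\end{aligned} \tag{9}
$$

Each of these contains at least two factors of type $B$ or $\bar B$. A translate of a member of $\mathcal A$ can reach at most one of them. The other is isolated, so the two-point function vanishes.

Now consider $\langle C(0)\bar C(z)\rangle$, which contains five factors of this type. If $|z|>r$, at most one factor of $C$ lies within distance $r$ of a factor of $\bar C$, because the differences are distinct and $\ell>2r$. One of the five is then isolated, and the result is zero. If $0<|z|\le r$, the factor $B(x_0)$ is isolated.

If $z=0$, each of the five shares its site with one elementary field, and (7) removes the five pairs in turn. The pair at $x_0$ gives the unit matrix. The four factors at $x_1,x_2$ give $-d_\rho$, and so do those at $x_3,x_4$. Hence $\langle C(0)\bar C(z)\rangle=\delta_{z,0}$. ∎

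By including earlier pairs in $\mathcal A$, we obtain any number of mutually orthogonal pairs.

This also makes an arbitrary set independent. Take two families $(C',\bar C')$ and $(C'',\bar C'')$ of $n$ such pairs, and replace $A,\bar A$ by $A+C'$ and $\bar A+\bar C''$. Then $P$ is unchanged, and (8) holds with $B=C''$ and $\bar B=\bar C'$.

**Proposition 1.** *For an independent set, any $n\times n$ trigonometric polynomials $F,\tilde F,T$ occur in (4) for suitable local fields $\Psi,\bar\Psi$.*

*Proof.* Take $n$ pairs $C,\bar C$ orthogonal to $A,\bar A,B,\bar B$, and set

$$
\Psi=\tilde F B+(T-\tilde FK_0F)\,C,\qquad \bar\Psi=\bar BF+\bar C .
$$

Then $\langle A\bar\Psi\rangle=F$, $\langle\Psi\bar A\rangle=\tilde F$ and $\langle\Psi\bar\Psi\rangle=T$. ∎

*Proof of Theorem 1 in (E).* Take $F=\tilde F=1$. For $T$ take zero, or any sufficiently small trigonometric polynomial vanishing to order $k$ on $\Sigma$. Then (6) holds. ∎

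*Proof of Theorem 2 in (E).* If (5) has no nonzero solution, then $(\xi,\eta,v)\mapsto(\eta+Fv,\ \tilde F\xi+Tv)$ is an isomorphism $\Gamma\oplus\mathbb C^m\to\mathbb C^{n+m}$. So $\Gamma$ is stably trivial.

Conversely, a stably trivial complex bundle over $T^4$ is trivial. For rank $n\ge2$ this holds because the base has dimension at most $2n$ [16], and for $n=1$ it follows from the first Chern class.

Suppose now that $\Gamma$ is trivial over a compact set $\mathcal K\subset\mathcal B$. Compose a trivialization with the orthogonal projection onto $\Gamma$. This gives continuous matrices $\Lambda_1,\Lambda_2$ such that $(\xi,\eta)\mapsto\Lambda_1\xi+\Lambda_2\eta$ is injective on $\Gamma$ over $\mathcal K$. Extend them continuously to $\mathcal B$ and choose

$$
F=1,\qquad \tilde F=\Lambda_1,\qquad T=-\Lambda_2 .
$$

Equations (5) become $v=-\eta$ and $\Lambda_1\xi+\Lambda_2\eta=0$, which have no nonzero solution over $\mathcal K$. Approximate $\Lambda_1,\Lambda_2$ by trigonometric polynomials and apply Proposition 1. With $\mathcal K=\mathcal B$ this proves the general criterion.

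For Weyl poles, $\xi$ trivializes $\Gamma$ outside small balls around the points of $\Sigma$. Inside a ball, (3) trivializes it by $\zeta$ and the component of $\xi$ in $\ker\tilde Z$. The transition function is $1\oplus h$, up to a matrix that is invertible on the whole ball. On the boundary sphere it is homotopic to $1\oplus h_0$, whose class in $\pi_3(GL_n(\mathbb C))=\mathbb Z$ is $\sum_j\operatorname{sign}\det V_j$.

Enclose all the balls in one disc. Then $\Gamma$ is pulled back from a bundle on $S^4$ with second Chern number $\pm\nu$. It is trivial if $\nu=0$, and it is not stably trivial otherwise. An isotopy moves the disc into any prescribed ball, so $\Gamma$ is always trivial over the complement $\mathcal K$ of that ball. ∎

For the action (1), the first term of $\Psi$ contains the wrong-chirality three-fermion operator

$$
\Theta^i=B^i-D\psi_L^i=g_1\,\chi_R(\bar\chi_R\cdot\psi_L^i)+g_2\,\Delta\chi_R(\Delta\bar\chi_R\cdot\psi_L^i).
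$$

With $\bar\Theta=\bar B-\bar\psi_LD$, eq. (8) gives $\langle\Theta\bar\Theta\rangle=K_0-2D+DPD$. If the lattice rotation $x\to-x$ is unbroken, $K_0$ is odd in $p$. Hence $\|P\|\le c/|p|$ implies $\langle\Theta\bar\Theta\rangle=O(|p|)$ at all couplings. Ref. [6] finds this behaviour for $\chi_R(\bar\chi_R\cdot\psi_L^i)$ from two orders of its large-$N_f$ expansion.

## 4. The composite fields for a Hamiltonian

The Euclidean construction uses contact terms and treats $\Psi$ and $\bar\Psi$ as unrelated operators. In (H) the conjugate field must be the adjoint, and every two-point function is a sum over states of positive norm. We now show that the same freedom survives.

Each site of $\mathbb Z^d$ carries finitely many fermion modes, and possibly a finite-dimensional spin. The Hamiltonian $H$ has finite range and is invariant under translations, $G$ and fermion parity. Let $\omega$ be a ground state with these symmetries and $\Omega$ its vector, with $H\Omega=0$. We assume:

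1. $\Omega$ spans the zero-energy space in the Hilbert space generated by local operators.
2. The expectation value of a product of fixed local operators factorizes when their mutual distances tend to infinity.
3. The sector contains particles and holes: there are local fields $a_\pm$ with $a_+\Omega\ne0$ and $a_-^\dagger\Omega\neq0$.

No gap is assumed. Condition 3 holds if some elementary mode in the sector is neither empty nor full.

### The propagator

Write $LX=[H,X]$ and $\tau_t=e^{iLt}$, and define

$$
(X,Y)_p=\sum_z e^{ip\cdot z}\,\omega\big(\{X^\dagger,Y(z)\}\big). \tag{10}
$$

For local fields this is a trigonometric polynomial. It is a positive semidefinite form, since $(X,X)_p$ is the limit per unit volume of $\omega(\{\hat X^\dagger,\hat X\})$ with $\hat X=\sum_ze^{ip\cdot z}X(z)$. Stationarity of $\omega$ gives $(LX,Y)=(X,LY)$.

For a row of fields $X$ and a matrix function $K(p)$, let $XK$ be the combination of translates for which $(XK,YK')=K^\dagger(X,Y)K'$. It is local when $K$ is a trigonometric polynomial.

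By the Lieb–Robinson bound [17], the sum (10) with $Y$ replaced by $\tau_tY$ converges absolutely, uniformly for bounded $t$. Bochner's theorem then gives a positive matrix of spectral measures, weakly continuous in $p$:

$$
(X,\tau_tY)_p=\int e^{iEt}\,d\mu_p^{XY}(E),\qquad
\mathcal G_{XY}(\epsilon,p)=\int\frac{d\mu^{XY}_p(E)}{E-i\epsilon}.
$$

The propagator of a set $A$ is $P=\lim_{\epsilon\downarrow0}\mathcal G_{AA}$. We assume that this limit exists and is Hermitian and continuous outside $\Sigma$.

If $H$ has a gap, this holds with $\Sigma$ empty. For $f$ supported inside the gap, all Fourier coefficients of the continuous function $p\mapsto\int f\,d\mu_p$ vanish. So every $\mu_p$ vanishes in the gap, and $P=\int d\mu_p/E$ is continuous.

The set is *independent* if $N(p)=(A,A)_p$ is invertible for all $p$. Elementary fields have $N=1$. A null vector of $N(p)$ at $p\notin\Sigma$ would give a zero of every extension, so this condition is needed.

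Our composite fields have the form $\Psi=L\Phi$ with $\Phi$ local. Differentiation in $t$ gives

$$
d\mu^{A\Psi}=E\,d\mu^{A\Phi},\qquad d\mu^{\Psi\Psi}=E^2\,d\mu^{\Phi\Phi}. \tag{11}
$$

Thus the form factor of $\Psi$ for a state of energy $E$ vanishes with $E$, and its spectral weight is positive. Put $F=(A,\Phi)$ and $T=(\Phi,L\Phi)$. From (11),

$$
\mathcal G_{\Psi\Psi}-T=i\epsilon\int\frac{E\,d\mu^{\Phi\Phi}}{E-i\epsilon},\qquad
\mathcal G_{A\Psi}-F=i\epsilon\int\frac{d\mu^{A\Phi}}{E-i\epsilon}.
$$

By the Cauchy–Schwarz inequality, the first has norm at most $\epsilon\|(\Phi,\Phi)\|$. The second has squared norm at most $\epsilon\,\|\mathrm{Im}\,\mathcal G_{AA}\|\,\|(\Phi,\Phi)\|$, and the same bound holds for $\mathcal G_{\Psi A}-F^\dagger$.

Therefore **adding $L\Phi$ is a pole-free extension, whose blocks are the equal-time expectation values $F=(A,\Phi)$ and $T=(\Phi,L\Phi)$.**

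### Prescribing the composite propagator

The following lemma is proved in Appendix A.

**Lemma 2.** *For any finite set $A$ of local fields, any $m$ and any $\delta>0$, there are two sets $C_\pm$ of $m$ local fields such that, for all $p$,*

$$
(C_+,LC_+)\ge1,\qquad (C_-,LC_-)\le-1,\qquad \|(A,C_\pm)\|,\ \|(A,LC_\pm)\|\le\delta .
$$

Taking $m=n$ and $\delta<1$, we can make any set independent by replacing $A$ with $A+LC_+$. The matrix $(C_+,A+LC_+)$ has positive real part, so no combination of the new fields is null. The propagator changes by the trigonometric polynomial $(A,C_+)+(C_+,A)+(C_+,LC_+)$.

**Proposition 2.** *Let $A$ be independent, let $F$ be a smooth $n\times m$ matrix, and let $T$ be a smooth Hermitian $m\times m$ matrix. There are local fields $\Phi$ for which $(A,\Phi)$ and $(\Phi,L\Phi)$ approximate $F$ and $T$ arbitrarily well in $C^k$. They can also be made to agree with $F$ and $T$ through order $k$ at finitely many prescribed momenta.*

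*Proof.* We first solve the problem exactly with smooth coefficients. Put $C'_\pm=C_\pm-AN^{-1}(A,C_\pm)$, so that $(A,C'_\pm)=0$. For small $\delta$, the matrix $Q=(C',LC')$ still has $Q_{++}>0$ and $Q_{--}<0$.

Replacing $C'_-$ by $C'_--C'_+Q_{++}^{-1}Q_{+-}$ removes the off-diagonal blocks and keeps the lower block negative. After normalization we have $2m$ fields $\hat C$ with

$$
(A,\hat C)=0,\qquad(\hat C,L\hat C)=J=\mathrm{diag}(1_m,-1_m).
$$

Set $\Phi=AN^{-1}F+\hat CY$. Then $(A,\Phi)=F$ and

$$
(\Phi,L\Phi)=T_0-V^\dagger JV+(Y+JV)^\dagger J(Y+JV),
$$

where $T_0=F^\dagger N^{-1}(A,LA)N^{-1}F$ and $V=(\hat C,LA)N^{-1}F$. With $T_1=T-T_0+V^\dagger JV$, choose

$$
Y=-JV+\frac12\begin{pmatrix}1+T_1\\ 1-T_1\end{pmatrix}.
$$

Since $\frac14[(1+T_1)^2-(1-T_1)^2]=T_1$, this gives $(\Phi,L\Phi)=T$.

We have found $\Phi=(A,C_+,C_-)K$ with $K$ smooth. Approximate $K$ in $C^k$ by a trigonometric polynomial, and correct its derivatives at the prescribed momenta by Hermite interpolation. The correction tends to zero with the approximation error. The matrices $(A,\Phi)$ and $(\Phi,L\Phi)$ are polynomial in $K$ and $K^\dagger$, so the claim follows. ∎

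*Proof of Theorem 1 in (H).* Apply Proposition 2 with the targets $F=1$ and $T=0$, matching derivatives on $\Sigma$. We obtain $\|F-1\|\le\frac12$ and, by Taylor's theorem, $\|T\|\le\delta\,\mathrm{dist}(p,\Sigma)^k$ with $\delta$ arbitrarily small. If $\Sigma$ is empty we use $\|T\|\le\delta$. In both cases (6) holds. ∎

### Removing all the zeros

Since $P$ is Hermitian, $|\eta+i\xi|=|\eta-i\xi|$ on $\Gamma$. The relation

$$
u\,(\eta+i\xi)=\eta-i\xi
$$

defines a continuous map $u:\mathcal B\to U(n)$, equal to $(P-i)(P+i)^{-1}$ outside $\Sigma$. Conversely, every such map defines a family $\Gamma$. Poles correspond to the eigenvalue $1$ of $u$, and zeros to the eigenvalue $-1$.

Call $u$ *completable* on a compact set $\mathcal K$ if there are continuous $F$ and $T=T^\dagger$, for some $m\geq0$, such that (5) with $\tilde F=F^\dagger$ has no nonzero solution over $\mathcal K$. The next lemma is proved in Appendix B.

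**Lemma 3.** *Suppose that $u$, after adding a constant block, is homotopic to a map that is completable on $\mathcal K$. Then $u$ is completable on $\mathcal K$.*

*Proof of Theorem 2 in (H).* Scaling $F$ and $T$ to zero deforms the Cayley transform of (4) into $u\oplus(-1_m)$. If (4) has no zeros, its Cayley transform avoids the eigenvalue $-1$ and is contractible. So the class of $u$ in $K^1(T^d)$ vanishes.

Conversely, if this class vanishes, $u$ is stably homotopic to the constant map $i$, which has no zeros. By Lemma 3, $u$ is completable on $\mathcal B$. Smoothing $F$ and $T$ and applying Proposition 2 gives local fields.

For Weyl poles, choose disjoint small balls around the points of $\Sigma$. In each, take a radial cutoff $\theta$ that equals $1$ near the centre and decreases to $0$ at the boundary. Then $P$ is the sum of the terms $\theta Zh^{-1}Z^\dagger$ and a matrix that is continuous on $\mathcal B$.

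Deform this continuous matrix to zero, $h$ linearly to $h_0$, and $Z$ through injective matrices to the standard inclusion. By (3), $\Gamma$ varies continuously throughout. At the end $u=-1$ outside the balls. Inside a ball its nonconstant blocks are

$$
\exp\Big(-i\varphi\,\sigma\cdot\frac{V_jq}{|V_jq|}\Big),\qquad \varphi=2\,\mathrm{arccot}\frac{\theta}{|V_jq|} .
$$

The angle $\varphi$ runs from $0$ at the centre to $\pi$ at the boundary. So each block has degree $\operatorname{sign}\det V_j$, up to a common orientation convention.

Thus $u$ is homotopic to a map that is constant outside one disc and represents $\pm\nu\in\pi_d(U(n))=\mathbb Z$. It is contractible if $\nu=0$. If $\nu\ne0$, its winding number shows that its class in $K^1(T^d)$ is nonzero.

In either case, move the disc into the prescribed ball by an isotopy and rotate the overall phase away from $-1$. The resulting map has no zeros on the complement $\mathcal K$ of the ball. Lemma 3 and Proposition 2 finish the proof. ∎

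## 5. Some remarks

**The dissolving scenario.** Theorem 1 establishes the pattern proposed in ref. [6] without an expansion: the composites pair with the given fields at every massive momentum, and their propagator vanishes at the massless ones. This holds for the action (1), in any phase satisfying the stated bound on $P$, and for every other model considered here.

It therefore holds in vector-like models too. The vanishing of a composite propagator is not by itself evidence of a chiral spectrum. By Theorem 2, what distinguishes a chiral spectrum is that the last zero cannot be removed.

**The generalized no-go theorem.** Suppose that some finite set of local fields sees all the massless fermions of a sector in the form (2). We may take it to be independent. By Theorem 2, a complete set in the sense of ref. [9] exists *if and only if* the sector is vector-like. The completeness hypothesis thus cannot be established without establishing the conclusion.

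The expectation of ref. [9] that zeros are kinematical is correct in every gapped or vector-like phase. In a chiral phase each zero can still be removed from where it is, but another must appear elsewhere, at a location we can choose.

**Bound states are not needed.** The fields that remove a zero may create nothing but a cut. The following exact example uses the convolution mechanism known from the charged fermion of the Smit–Swift model [18].

In $d=3$, take a free Dirac fermion $(f_R,f_L)$ with kinetic terms $\pm\sigma\cdot\sin k$, mass $m_0>0$ and energy $E_k=(\sum_j\sin^2k_j+m_0^2)^{1/2}$. Add two free spinless fermions $c,c'$ with dispersion $\varepsilon(k)=4-\sum_j\cos k_j$. The operator $\kappa=i(c+c^\dagger)(c'+c'^\dagger)$ is Hermitian and squares to one.

Define new elementary fields by conjugating all fields with the on-site unitary $\prod_x\kappa(x)^{f_R^\dagger f_R(x)}$. In particular, $f_R$ becomes $\psi=\kappa f_R$. In the new variables $H$ is a gapped, finite-range multifermion Hamiltonian, and the mass term is a four-fermion coupling.

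The symmetry is generated by the $f$ number and the parities of $c$ and $c'$. Every state with the charges of $\psi$ or $\psi^\dagger$ contains at least three free quanta. Its energy is a nonconstant analytic function of their relative momenta. So at each total momentum the spectrum in this sector is continuous, and there is no bound state. Yet the propagator of $\psi$,

$$
P(p)=\int\frac{d^3k\,d^3k'}{(2\pi)^6}\,\frac{\sigma\cdot\sin k}{E_k\,[E_k+\varepsilon(k')+\varepsilon(p-k-k')]},
$$

is odd in $p$ and vanishes at all eight corners of the zone. Theorem 1 removes these zeros with one two-component composite field.

**What is not shown.** We do not determine the massless spectrum of the action (1) or of any other strongly coupled model, and we do not turn on the gauge field. Our composites contain products of separated operators in addition to the equation-of-motion term. We make no claim that the undressed operators of refs. [6,9] suffice, and we have not imposed covariance under lattice rotations. Finally, the Weyl form (2) is an assumption about the phase, as it is in the no-go theorem.

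## Appendix A. Proof of Lemma 2

**A neutral operator.** We first find an even, $G$-invariant local operator $b$ with $\omega(b)=0$ and

$$
\beta:=\omega(b^\dagger b)>\omega(bb^\dagger)=:\tilde\beta,\qquad \mathcal E:=\omega(b^\dagger Lb)>0 . \tag{A.1}
$$

Consider the singlet $\sum_i(a_-^i)^\dagger(0)\,a_+^i(x)$. As $x\to\infty$ its expectation value tends to zero, while the squared norm of the vector it creates tends to $d_\rho\,\omega(a_-a_-^\dagger)\,\omega(a_+^\dagger a_+)>0$. Fixing a large $x$ and subtracting the expectation value gives an operator $b_0$ with $0\ne b_0\Omega\perp\Omega$.

For $b=b_0+tLb_0$ with $t$ real,

$$
\beta-\tilde\beta=\|(1+tH)b_0\Omega\|^2-\|(1-tH)b_0^\dagger\Omega\|^2 .
$$

The coefficient of $t$ is positive by assumption 1, so this is nonzero for some $t$. Exchanging $b$ and $b^\dagger$ if necessary gives $\beta>\tilde\beta$. Then $0\neq b\Omega\perp\Omega$, so $\mathcal E>0$.

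Put $\beta(z)=\omega(b^\dagger b(z))$ and $\tilde\beta(z)=\omega(b(z)b^\dagger)$. Then

$$
|\tilde\beta(z)|\le\tilde\beta<\beta\ \ \text{for all }z,\qquad |\beta(z)|<\beta\ \ \text{for }z\ne0 . \tag{A.2}
$$

Indeed, $|\beta(z)|=\beta$ would make $b\Omega$ an eigenvector of the translation by $z$. That would give $|\beta(jz)|=\beta$ for all integers $j$, contrary to clustering.

**Separated products.** Let $I,I'$ be finite sets of non-negative integers that contain $0$. Consider

$$
X=\prod_{j\in I}X_j(j\ell e),\qquad Y=\prod_{j\in I'}Y_j(j\ell e),
$$

where the factors are fixed local operators, $X_0$ and $Y_0$ are odd, and the others are even with zero expectation value. As $\ell\to\infty$, uniformly in $p$,

$$
(X,Y)_p\to\delta_{II'}\sum_{|z|\le r}e^{ip\cdot z}\Big[\prod_{j\in I}\omega\big(X_j^\dagger Y_j(z)\big)+\prod_{j\in I}\omega\big(Y_j(z)X_j^\dagger\big)\Big]. \tag{A.3}
$$

Here $r$ depends on the supports of the factors but not on their number.

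To see this, note that the anticommutator in (10) vanishes unless the supports overlap. This requires $z=s\ell e+z'$ with $s\in I-I'$ and $|z'|\le r$. The number of such terms is independent of $\ell$, and each of them factorizes as $\ell\to\infty$.

If $I\ne I'+s$, some factor has no partner and contributes its vanishing expectation value. Both sets have minimum $0$, so $I=I'+s$ requires $s=0$ and $I=I'$. In that case only the cluster at the origin contains odd factors, no signs arise, and we obtain (A.3).

**The fields.** For $\alpha=1,\dots,m$ define

$$
C_{+,\alpha}=a_+(0)\prod_{j=1}^kb(j\alpha\ell e),\qquad C_{-,\alpha}=a_-(0)\prod_{j=1}^kb^\dagger(j\alpha\ell e).
$$

These are fields in the sector $\rho$. Since $L$ is a derivation and $\omega(Lb)=0$, eq. (A.3) also applies to each term of $LC_\pm$.

A fixed field has $I=\{0\}$, and different values of $\alpha$ give different sets $I$. Hence $(A,C_\pm)$, $(A,LC_\pm)$ and the off-diagonal entries of $(C_\pm,LC_\pm)$ all tend to zero. With $a=a_+$, each diagonal entry of $(C_+,LC_+)$ tends to

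$$
\begin{aligned}
\sum_{|z|\le r}e^{ip\cdot z}\Big[\,&\omega\big(a^\dagger La(z)\big)\beta(z)^k+k\,\omega\big(a^\dagger a(z)\big)\,\omega\big(b^\dagger Lb(z)\big)\beta(z)^{k-1}\\
+\,&\omega\big((La)(z)a^\dagger\big)\tilde\beta(z)^k+k\,\omega\big(a(z)a^\dagger\big)\,\omega\big((Lb)(z)b^\dagger\big)\tilde\beta(z)^{k-1}\Big].
\end{aligned}
$$

Divide by $k\beta^{k-1}$ and let $k\to\infty$. By (A.2), only the second term at $z=0$ survives. The limit is $\omega(a_+^\dagger a_+)\,\mathcal E>0$, uniformly in $p$.

For $C_-$ the two orderings exchange roles, and only the fourth term at $z=0$ survives. Since $L(b^\dagger)=-(Lb)^\dagger$, the limit is $-\omega(a_-a_-^\dagger)\,\mathcal E<0$.

Now fix $k$ large and rescale $C_\pm$ so that the limiting diagonal entries are at least $2$ and at most $-2$, respectively. Taking $\ell$ large proves the lemma. ∎

## Appendix B. Proof of Lemma 3

A constant block can be deformed to the Cayley transform of a unit matrix and counted among the added fields. So it is enough to prove invariance under homotopy.

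Suppose that $\Gamma'$ is completed on $\mathcal K$ by $(F',T')$, and that $\Gamma'$ is the image of $\Gamma$ under one of the following moves. Then $\Gamma$ is completed by the stated $(F,T)$.

1. For $(\xi,\eta)\mapsto(W\xi,\ W^{\dagger-1}\eta)$ with $W$ continuous and invertible, take $F=W^\dagger F'$ and $T=T'$.

2. For $(\xi,\eta)\mapsto(-\eta,\xi)$, take
$$
F=(1,\ 0),\qquad T=\begin{pmatrix}0&F'\\ F'^\dagger&T'\end{pmatrix}.
$$
The first equation of (5) gives $v_1=-\eta$.

3. For $(\xi,\eta)\mapsto(\xi,\ \eta+K\xi)$ with $K$ continuous and Hermitian, take
$$
F=(1,\ K,\ F'),\qquad T=\begin{pmatrix}0&-2&0\\-2&0&0\\0&0&T'\end{pmatrix}.
$$
Two of the equations give $v_1=K\xi/2$ and $v_2=\xi/2$.

In each case the remaining equations are exactly (5) for $\Gamma'$. Applying moves 2, 3 and 2 in turn also gives $(\xi,\eta)\mapsto(\xi-K\eta,\ \eta)$, up to an overall sign that does not affect a subspace.

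Now let $\|u'-u\|<2$ everywhere on $\mathcal B$, and put

$$
w=u'u^{-1},\qquad W=\tfrac12(1+w),\qquad K=i(1-w)(1+w)^{-1}.
$$

The matrix $W$ is invertible, $K$ is Hermitian, the two commute, and $W(1+K^2)=W^{\dagger-1}$. The family $\Gamma'$ is the image of $\Gamma$ under the map that fixes $\eta+i\xi$ and multiplies $\eta-i\xi$ by $w$. Explicitly,

$$
\xi'=W(\xi-K\eta),\qquad \eta'=W(\eta+K\xi)=W^{\dagger-1}\eta+K\xi' .
$$

This is the shear of $\xi$, followed by moves 1 and 3. So $u$ is completable on $\mathcal K$ if $u'$ is. By compactness, any homotopy splits into finitely many such steps. ∎
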